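\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spac}{spac}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An eigenstate area law for the random XXZ chain]{An area law for all eigenstates of the random XXZ spin chain in fixed energy intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

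\begin{abstract}
We study the XXZ chain with anisotropy $\Delta>1$ in a non-negative random field. For every energy $E$ we prove that, at sufficiently strong disorder, all eigenstates with energy at most $E$ satisfy a strict area law: the disorder average of their maximal bipartite entanglement is bounded uniformly in the size of the system and of the subsystem. A disorder strength of order $E^3$ suffices, and the bound holds for all R\'enyi entropies of positive order. This settles, at strong disorder, a problem posed by Abdul-Rahman, Fischbacher and Stolz. Previously an area law was known only in the droplet spectrum.

The main ingredient is a level spacing bound for the interacting chain. For any $p$ and sufficiently strong disorder, the eigenvalues in $[0,E]$ of a long chain of length $L$ are separated by $\exp(-L^{1/p})$ with probability at least $1-L^{-p}$. No assumption on level statistics is made.
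\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Gapped ground states of spin chains obey an area law \cite{Has}. In the presence of strong disorder the same is expected of excited eigenstates, and this property has been proposed as a definition of many-body localization (MBL) \cite{BN}. It is known for the random XY chain \cite{AS}, which reduces to free fermions. For chains with genuine interactions and regular disorder, the available proofs of MBL throughout the spectrum \cite{Imb,Borg,DHH} assume a bound on the probability of small level spacings, called limited level attraction. This assumption remains unproved. It can be avoided for chains with a heavy-tailed distribution of weak links \cite{Borg}.

The XXZ chain in its Ising phase is an interacting model for which unconditional results exist at low energy. Its excitations consist of clusters of down-spins, each of which costs at least $\gamma=1-1/\Delta$. In the droplet spectrum $[\gamma,2\gamma)$, where only one cluster is available, localization was proved in \cite{BW17,EKS}, and Beaud and Warzel \cite{BW18} proved an area law in the disorder average. The latter has been extended to droplet states on strips \cite{FF}.

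Above the droplet spectrum, Abdul-Rahman, Fischbacher and Stolz \cite{AFS} proved that in any non-negative field the entanglement of a subsystem of length $\ell$ is at most $(2k-1+o(1))\log\ell$ for states with energy strictly below $(k+1)\gamma$. For $\Delta=\infty$ they also showed that disorder does not remove the logarithm if one allows superpositions of eigenstates. They expected eigenstates themselves to obey a strict area law in the higher bands, and left this open for finite $\Delta$; see \cite[Section~1.1 and the second remark after Theorem~1.3]{AFS}. Since then Elgart and Klein have established localization \cite{EK1,EK2} and a logarithmic light cone \cite{EK3} in every fixed energy interval, at strong disorder or weak interaction. To our knowledge, the area law has remained open at all energies above $2\gamma$.

Here is why localization does not readily give it. Consider two localized groups of particles on opposite sides of the cut, at distance $R$ from each other. If an excitation energy of one group matches one of the other up to $e^{-cR}$, then their interaction can entangle them. The number of candidates grows like a power of $R$. To control all eigenstates, we want to exclude level spacings of size $e^{-cR}$ in boxes of length $R$, with a failure probability that is summable over scales. For one particle this follows from Minami's estimate \cite{Min}, which rests on the rank-one structure of the randomness. The field terms of a spin chain have no such structure.

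In this paper we prove the required level spacing bound, and deduce the area law in every fixed energy interval at strong disorder.

\subsection{Model and Results}

We use the normalization of \cite{AFS}. Let $1<\Delta<\infty$, $\gamma=1-1/\Delta$ and $\Lambda=[1,L]\subset\Z$, $L\ge2$. On $\cH_\Lambda=\bigotimes_{j\in\Lambda}\C^2$ set
\begin{equation}\label{eq:H}
H_\Lambda=\sum_{j=1}^{L-1}h_{j,j+1}+\sum_{j=1}^LV_j\cN_j+\frac\gamma2(\cN_1+\cN_L),
\end{equation}
where $\cN_j$ projects onto the down-spin at $j$ and
\[
h_{j,j+1}=\frac14(1-\sigma_j^Z\sigma_{j+1}^Z)-\frac1{4\Delta}(\sigma_j^X\sigma_{j+1}^X+\sigma_j^Y\sigma_{j+1}^Y).
\]
Fix an energy $E\ge1$ and put $K=\lfloor E/\gamma\rfloor+1\ge2$. We make two assumptions, the second of which involves a parameter $p\ge4$.

\begin{itemize}
\item[(A1)] The $V_j$, $j\in\Z$, are non-negative and i.i.d. Their distribution $\mu$ has a density bounded by $c_\mu<\infty$, and $\E e^{sV_0}<\infty$ for some $s>0$.
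\item[(A2)] There is $v\ge E$ such that $\kappa:=\log\big(\Delta(v-E+\gamma/4)\big)$ is positive and $q:=\PP(V_0\ge v)$ satisfies
\[
\log\frac1q\le\frac{\kappa}{200\,p^3K^2}.
\]
\end{itemize}

For given $E$ and $p$, Assumption (A2) holds in each of the following regimes.

\begin{itemize}
\item[(a)] \emph{Strong disorder, any $\Delta>1$.} Let $V_j=\lambda\omega_j$, where the $\omega_j$ satisfy (A1) with density bounded by $c$. With $v=E+2$ we have $\kappa\ge\log2$ and $1-q\le c(E+2)/\lambda$. So it suffices that
\[
\lambda\ge600\,c\,p^3K^2(E+2).
\]
\item[(b)] \emph{Large anisotropy.} Let $\mu$ be fixed with $\PP(V_0\ge E)>0$. With $v=E$ we have $\kappa=\log((\Delta-1)/4)$, so it suffices that $\Delta$ is large. This includes arbitrarily weak fields of unbounded support.
\end{itemize}

For a unit vector $\psi\in\cH_\Lambda$ and $1\le\ell<L$, let $\rho_1$ be the reduced state of $\psi$ on $[1,\ell]$. The von Neumann and R\'enyi entanglement entropies are
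\[
\cE(\psi)=-\Tr\rho_1\log\rho_1,\qquad \cE_\alpha(\psi)=\frac1{1-\alpha}\log\Tr\rho_1^\alpha .
\]

\begin{thm}[Area law]\label{thm:main}
Let $\Delta>1$ and $E\ge1$. Assume (A1), and (A2) with $p=4$. Then there is $C<\infty$ such that, for all $1\le\ell<L$,
\begin{equation}\label{eq:main}
\E\Big(\sup_\psi\cE(\psi)\Big)\le C,
\end{equation}
where $\psi$ runs over all normalized eigenvectors of $H_\Lambda$ with eigenvalue in $[0,E]$. More generally, for every $\alpha\in(0,1)$, all moments of $\sup_\psi\cE_\alpha(\psi)$ are bounded uniformly in $\ell$ and $L$.
\end{thm}

The theorem comes from the following description of the eigenstates.

\begin{thm}[Factorization]\label{thm:fact}
Under the assumptions of Theorem~\ref{thm:main} there is $R_0$ such that, for all $1\le\ell<L$ and every power of two $R\ge R_0$, the following holds with probability at least $1-2R^{-4}$. For every $\psi$ as in \eqref{eq:main} there are a partition of $\Lambda$ into three consecutive, possibly empty, intervals
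\[
\Lambda_-\subseteq[1,\ell],\qquad\Lambda_0\subseteq(\ell-R/2,\ell+R/2],\qquad\Lambda_+\subseteq[\ell+1,L],
\]
and unit vectors $\psi_-,\psi_0,\psi_+$ on these intervals, such that
\begin{equation}\label{eq:fact}
\|\psi-\psi_-\otimes\psi_0\otimes\psi_+\|\le e^{-\sqrt R}.
\end{equation}
\end{thm}

For a self-adjoint matrix $H$, let $\spac_F(H)$ be the smallest distance between two of its eigenvalues in $(-\infty,F]$, counted with multiplicity. We set $\spac_F(H)=\infty$ if there are fewer than two.

\begin{thm}[Level spacing]\label{thm:spacing}
Let $\Delta>1$, $E\ge1$ and $p\ge4$, and assume (A1) and (A2). Then for all sufficiently large $L$,
\[
\PP\Big(\spac_E(H_\Lambda)<\exp(-L^{1/p})\Big)\le L^{-p}.
\]
\end{thm}

We add three remarks on these results.

\begin{enumerate}
\item Theorem~\ref{thm:main} gives an area law for every subset $A\subseteq\Lambda$. By purity and subadditivity, the entropy of an interval is at most the sum of the entanglement entropies of the cuts at its ends. Subadditivity over the components of $A$ then bounds the averaged maximal entropy of $A$ by $C$ times the number of bonds between $A$ and $\Lambda\setminus A$.

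\item On the event of Theorem~\ref{thm:fact}, all eigenstates with energy at most $E$ have decaying correlations. If $A$ is supported in $[1,\ell-R/2]$ and $B$ in $(\ell+R/2,L]$, then \eqref{eq:fact} gives
\[
|\langle\psi,AB\psi\rangle-\langle\psi,A\psi\rangle\langle\psi,B\psi\rangle|\le6\|A\|\|B\|e^{-\sqrt R}.
\]

\item As in \cite{EK1,EK2,EK3}, the admissible parameters depend on $E$. We claim nothing at positive energy density, and Theorem~\ref{thm:spacing} is not the limited level attraction bound of \cite{Imb}. Also, (A2) requires that the field can exceed $E$. Weak bounded fields at large $\Delta$, for which localization is known \cite{EK1,EK2}, are not covered.
\end{enumerate}

\subsection{Outline of contents}

Section~\ref{sec:hardcore} introduces the restrictions of $H_\Lambda$ to subsets of the chain. Section~\ref{sec:barrier} shows that deleting the center of a long stretch of large field values hardly moves the low spectrum. The use of rare barriers to cut a one-dimensional system goes back to Simon and Spencer \cite{SS}. In Section~\ref{sec:decay} we use it to prove the small amount of localization that we need. The paper is therefore independent of earlier localization results.

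The core of the work is in Sections~\ref{sec:disc} and \ref{sec:spacing}. Level spacings have been estimated through discriminants by Imbrie and Mavi \cite{IM}, and through Cartan's lemma for the discriminant of an isolated group of eigenvalues by Dietlein and Elgart \cite{DE}; see also Bourgain \cite{Bou}. We follow this idea. Its difficulty here is that the logarithm of the resulting bound is proportional to the square of the number of eigenvalues involved. Applied to the whole low spectrum in a box of length $R$, it can only give a spacing of $\exp(-R^C)$ with large $C$.

We overcome this by making the field at the centers of barriers complex. An isolated group of eigenvalues stays isolated on a domain which joins the physical field values to a full neighborhood of infinity, where the chain is cut. (Sending a field value to infinity is a known way to prove simplicity in finite volume, see \cite[Appendix~B]{AW}.) This compares the box of length $R$ with pieces of length about $R^\theta$, at a cost which is a power of $R^\theta$ only. We iterate down to pieces of almost logarithmic length, where an algebraic bound suffices.

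Section~\ref{sec:proofmain} proves Theorems~\ref{thm:fact} and \ref{thm:main} by splitting off tensor factors, one length scale at a time. Two auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Hard core particles on subsets of the chain}\label{sec:hardcore}

For $X\subseteq\Lambda$, let $\phi_X$ be the product vector whose down-spins, or particles, are at the sites of $X$. Write $\cl(X)$ for the number of connected components of $X$, and $V(X)=\sum_{j\in X}V_j$. Then
\begin{equation}\label{eq:hardcore}
H_\Lambda\phi_X=\Big(\cl(X)-\frac{|X\cap\{1,L\}|}{2\Delta}+V(X)\Big)\phi_X-\frac1{2\Delta}\sum_{Y\sim X}\phi_Y,
\end{equation}
where $Y\sim X$ means that $Y$ arises by moving one particle to an empty neighboring site. The operator $h_{j,j+1}$ vanishes on aligned spins and is at least $\gamma/2$ on anti-aligned spins. Hence, with $\cl$ and $V$ viewed as multiplication operators,
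\begin{equation}\label{eq:lower}
H_\Lambda\ge\gamma\cl+V.
\end{equation}

For $S\subseteq\Lambda$, let $H_S$ be the compression of $H_\Lambda$ to
\[
\cH_S=\operatorname{span}\{\phi_X:X\subseteq S\}\cong\bigotimes_{j\in S}\C^2.
\]
It conserves the particle number, depends only on the field in $S$, and satisfies \eqref{eq:lower}. Put
\[
E_*=E+\gamma/2,
\]
and call an eigenvalue \emph{low} if it is at most $E_*$. Note that $E_*<(K+1)\gamma$. A set $S$ has at most $(|S|+1)^{2j}$ subsets with at most $j$ components. By \eqref{eq:lower} and the min-max principle,
\begin{equation}\label{eq:count}
H_S\text{ has at most }(|S|+1)^{2K}\text{ low eigenvalues.}
\end{equation}
Eigenvalues are always counted with multiplicity.

By \eqref{eq:hardcore}, $H_S$ is the sum of the operators $H_I$ over the components $I$ of $S$, each acting on its own tensor factor. So $H_S$ has a basis of product eigenvectors. Each factor is either the vacuum or has energy at least $\gamma$. A product eigenvector with low eigenvalue therefore has at most $K$ non-vacuum factors.

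For $\varphi\in\cH_S$ put $u_x(\varphi)=\|\cN_x\varphi\|$, with $u_x=0$ for $x\in\Z\setminus S$. For $B\subseteq S$ put
\[
\cN_B=\sum_{x\in B}\cN_x,\qquad P_B=\prod_{x\in B}(1-\cN_x),\qquad Q_B=1-P_B.
\]
Thus $H_{S\setminus B}$ is the compression of $H_S$ to the range of $P_B$. An operator which moves a particle from $y$ to a given neighbor maps $\varphi$ to a vector of norm at most $u_y(\varphi)$. This gives
\begin{gather}
\|\cN_xH_S(1-\cN_x)\varphi\|\le\frac{u_{x-1}(\varphi)+u_{x+1}(\varphi)}{2\Delta},\label{eq:hop1}\\
\|P_BH_SQ_B\varphi\|\le\sum_{x\in B}u_x(\varphi),\qquad\|Q_B\varphi\|\le\sum_{x\in B}u_x(\varphi),\label{eq:hop2}\\
\|Q_BH_SP_B\varphi\|\le|B|\max_{\dist(y,B)=1}u_y(P_B\varphi).\label{eq:hop3}
\end{gather}
The second bound in \eqref{eq:hop2} follows from $Q_B\le\cN_B$.

\section{Barrier bounds}\label{sec:barrier}

This section is deterministic. Call $x\in\Z$ \emph{high} if $V_x\ge v$. For $n\ge1$, call $x$ an \emph{$n$-center} if all sites in $[x-n,x+n]$ are high. Let
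\[
w=v-E+\gamma/4=e^\kappa/\Delta,\qquad C_1=\frac1{w(1-e^{-\kappa})}.
\]

\begin{lemma}\label{lem:barrier}
Let $B\subseteq S$ consist of high sites, and let $s,z\in\C$ with $\re s\ge-\gamma/4$ and $\re z\le E_*$. Let $\varphi\in\cH_S$ and $\delta=\|(H_S+s\cN_B-z)\varphi\|$. If all sites $y$ with $|y-x|<n$ are high, then
\[
u_x(\varphi)\le e^{-\kappa n}\max_{|y-x|\le n}u_y(\varphi)+C_1\delta.
\]
\end{lemma}

\begin{proof}
Let $y\in S$ be high. The field $V+(\re s)1_B$ is non-negative, and is at least $v-\gamma/4$ at $y$. By \eqref{eq:lower}, the real part of the quadratic form of $H_S+s\cN_B-z$ is at least $\gamma+v-\gamma/4-E_*=w$ on the range of $\cN_y$. With \eqref{eq:hop1} we get
\[
wu_y^2\le\re\langle\cN_y\varphi,(H_S+s\cN_B-z)\cN_y\varphi\rangle\le u_y\Big(\delta+\frac{u_{y-1}+u_{y+1}}{2\Delta}\Big).
\]
Hence $u_y\le e^{-\kappa}\max\{u_{y-1},u_{y+1}\}+\delta/w$. This also holds for $y\notin S$. Iterate it $n$ times.
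\end{proof}

The next lemma shows that the field at a center may be varied over a large complex domain with almost no effect on the low spectrum. Case (b) includes large negative values of $s$, which we need for analyticity at infinity.

\begin{lemma}\label{lem:cut}
Let $B\subseteq S$ consist of $m\ge1$ sites, all of them $n$-centers, and suppose that $me^{-\kappa n}\le1/2$. Let $(H_S+s\cN_B)\psi=z\psi$ with $\|\psi\|=1$ and $\re z\le E_*$. Assume one of the following:
\begin{itemize}
\item[(a)] $\re s\ge-\gamma/4$;
\item[(b)] $\psi$ lies in the subspace with at most $N$ particles, $\|H_S-z\|\le A$ on this subspace for some $A\ge1$, and $|s|\ge4(1+C_1)Am$.
\end{itemize}
Then $P_B\psi\ne0$ and
\begin{equation}\label{eq:cut}
\|(H_{S\setminus B}-z)P_B\psi\|\le2me^{-\kappa n}\|P_B\psi\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_B$, $Q=Q_B$, and
\[
\delta=\|(H_{S\setminus B}-z)P\psi\|=\|PH_SQ\psi\|.
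\]
It suffices to show that $\|Q\psi\|\le1/2$ and $\delta\le me^{-\kappa n}$. In case (a), Lemma~\ref{lem:barrier} gives $u_x(\psi)\le e^{-\kappa n}$ for $x\in B$, and both bounds follow from \eqref{eq:hop2}.

In case (b), let $u=\max_{\dist(y,B)=1}u_y(P\psi)\le1$. The eigenvalue equation gives
\[
\big(s\cN_B+Q(H_S-z)Q\big)Q\psi=-QH_SP\psi.
\]
Since $\cN_B\ge1$ on the range of $Q$ and $|s|\ge2A$, \eqref{eq:hop3} yields $\|Q\psi\|\le2mu/|s|\le1/2$. Therefore
\[
\delta\le A\|Q\psi\|\le\frac u{2(1+C_1)}.
\]
Apply Lemma~\ref{lem:barrier} to the unperturbed operator $H_{S\setminus B}$, the vector $P\psi$, and the neighbors of $B$. It gives $u\le e^{-\kappa n}+C_1\delta\le e^{-\kappa n}+u/2$. Hence $\delta\le u/2\le e^{-\kappa n}$.
\end{proof}

\section{Decay bounds on eigenstates}\label{sec:decay}

In Sections~\ref{sec:decay}--\ref{sec:spacing} we assume (A1) and (A2), and fix an interval $J\subseteq\Lambda$ with $|J|\le R$. The integer $R$ is assumed to be large. The threshold for $R$ and all error terms depend only on $\Delta,E,\mu,v,p$, and not on $L$ or $J$.

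\subsection{Length scales}

Put
\begin{equation}\label{eq:param}
t=\log R,\quad a=5pK,\quad\theta=\frac1{10p^2K},\quad g=R^{-4pK},\quad N_*=\Big\lfloor\frac{2pKt}{\log t}\Big\rfloor.
\end{equation}
For $0\le k\le k_*:=\lceil\log t\rceil$ define
\[
r_0=R,\qquad r_{k+1}=r_k^\theta\,t,\qquad n_k=\Big\lceil\frac{a\log r_k}\kappa\Big\rceil,\qquad\varepsilon_k=r_k^{2-a}.
\]
Then $e^{-\kappa n_k}\le r_k^{-a}$. From $\log r_k=\theta^kt+\frac{1-\theta^k}{1-\theta}\log t$ we obtain
\begin{equation}\label{eq:scales}
t\le r_k\le R,\qquad r_{k_*}\le e\,t^{1/(1-\theta)},\qquad\prod_{k=1}^{k_*}r_k\le R^{\theta/(1-\theta)+o(1)}.
\end{equation}

\subsection{Typical fields}

\begin{lemma}\label{lem:good}
With probability at least $1-\frac12R^{-p}$, the following four statements hold.
\begin{itemize}
\item[(G1)] $V_x\le t^2$ for all $x\in J$.
\item[(G2)] For every $S\subseteq J$, the operator $H_S$ has no low eigenvalue in a sector with more than $N_*$ particles.
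\item[(G3)] For $0\le k<k_*$, every interval of more than $r_{k+1}$ sites in the $R$-neighborhood of $J$ in $\Z$ contains an $n_k$-center.
\item[(G4)] Let $S\subseteq J$ with $\cl(S)\le2K$, and let $I$ be a component of $S$. If $\zeta\ne0$ is a low eigenvalue of $H_I$, and $\zeta',\zeta''$ are low eigenvalues of $H_{S\setminus I}$, then $|\zeta+\zeta'-\zeta''|>g$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that each statement fails with probability $o(R^{-p})$. For (G1) this follows from the exponential moment.

For (G2), let $h=\lceil2pt/\log t\rceil$. The probability that some interval $I\subseteq J$ of $h$ sites has $V(I)\le E_*$ is at most $R(c_\mu E_*)^h/h!=R^{1-2p+o(1)}$. If there is no such interval, then every $X\subseteq J$ with $\gamma\cl(X)+V(X)\le E_*$ has $|X|\le K(h-1)\le N_*$. Now use \eqref{eq:lower}.

For (G3), Assumption (A2) shows that a given site is an $n_k$-center with probability
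\[
q^{2n_k+1}\ge q^3r_k^{-2a\log(1/q)/\kappa}\ge q^3r_k^{-\theta/2}.
\]
An interval of more than $r_{k+1}$ sites contains $\lfloor r_{k+1}/(2n_k+1)\rfloor$ disjoint windows of length $2n_k+1$. It therefore contains no $n_k$-center with probability at most
\[
\exp\big(-c\,t\,r_k^{\theta/2}/\log r_k\big)\le\exp(-t^{1+\theta/4}),
\]
with a constant $c>0$. Here we used $r_k\ge t$. Sum over $k$ and over at most $3R$ positions.

For (G4), fix $S$ and $I$, and condition on the field outside $I$. This fixes $\zeta'$ and $\zeta''$. The $j$-th eigenvalue of $H_I$ on the orthogonal complement of the vacuum is non-decreasing in each $V_x$. It increases by at least $s$ when all $V_x$, $x\in I$, increase by $s\ge0$. By Lemma~\ref{lem:stollmann}, it lies within $g$ of $\zeta''-\zeta'$ with probability at most $3c_\mu Rg$. There are at most $2K(R+1)^{4K}$ pairs $(S,I)$, and by \eqref{eq:count} at most $(R+1)^{6K}$ relevant triples of eigenvalue indices. The total probability is $O(R^{10K+1-4pK})$. This is $o(R^{-p})$ because $p\ge4$ and $K\ge2$.
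\end{proof}

\subsection{Occupied blocks}\label{sec:blocks}

Assume (G1)--(G4) for the rest of this section. Let $S\subseteq J$, and let $B_0$ be the set of all $n_0$-centers in $S$. We call the components of $S\setminus B_0$ \emph{blocks}. By (G3), each has at most $r_1$ sites.

For a family $O$ of blocks, let $Z_O$ be their union. Let $\cK_O$ be the span of those $\phi_X$, $X\subseteq Z_O$, for which $X$ meets every block of $O$. These spaces reduce $H_{S\setminus B_0}$, and their orthogonal sum is $\cH_{S\setminus B_0}$. Let $\Sigma_O$ be the set of low eigenvalues of $H_{S\setminus B_0}$ on $\cK_O$. It is empty if $|O|>K$.

\begin{lemma}\label{lem:sectors}
\begin{itemize}
\item[(i)] If $O\ne O'$, then $\dist(\Sigma_O,\Sigma_{O'})>g$.
\item[(ii)] Let $B\subseteq B_0$, and let $\psi$ be an eigenvector of $H_{S\setminus B}$ with eigenvalue $z\le E_*-\varepsilon_0$. Then $\dist(z,\Sigma_O)\le\varepsilon_0$ for some $O$ such that $\psi$ is not orthogonal to $\cK_O$.
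\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $|O|,|O'|\le K$ and that there is a block $I\in O\setminus O'$. Apply (G4) to the set $Z_O\cup Z_{O'}$ and its component $I$.

(ii) If $B=B_0$ this is clear. Otherwise apply Lemma~\ref{lem:cut}(a), with $s=0$, to the set $S\setminus B$ and the centers $B_0\setminus B$. The constant in \eqref{eq:cut} is at most $2R^{1-a}\le\varepsilon_0$. Now use the spectral theorem on the sum of those $\cK_O$ in which $\psi$ has a non-zero component.
\end{proof}

Note that $\varepsilon_0/g=R^{2-pK}\le R^{-6}$. We can now show that every low-lying eigenstate leaves many sites almost empty.

\begin{prop}\label{prop:empty}
Assume (G1)--(G4). Let $I\subseteq J$ be an interval, and let $\psi$ be a normalized eigenvector of $H_I$ with eigenvalue $z\le E+\gamma/4$. Then every interval $T\subset\Z$ of at least $R/4$ sites contains a site $x$ with $u_x(\psi)\le\exp(-R^{3/4})$.
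\end{prop}

\begin{proof}
Take $S=I$ and choose $O$ with $\dist(z,\Sigma_O)\le\varepsilon_0$. Write $r=r_1$ and $u_x=u_x(\psi)$, and note that $n_0<r\le R^{1/10}$.

Let $x\in I$ be an $n_0$-center with $\dist(x,Z_O)>3r$. By (G3) there are $n_0$-centers $y_\pm\in\Z$ with $r\le\pm(y_\pm-x)\le3r$. Let $B=\{y_-,y_+\}\cap I$, and let $\Pi$ project onto the configurations which meet $(y_-,y_+)$. Then $\Pi$ commutes with $H_{I\setminus B}$, and its range is orthogonal to $\cK_O$.

Suppose that $H_{I\setminus B}$ had an eigenvalue within $g/2$ of $z$ on the range of $\Pi$. By Lemma~\ref{lem:sectors}(ii) there would be $O'\ne O$ with $\dist(\Sigma_O,\Sigma_{O'})\le g/2+2\varepsilon_0$, contradicting part (i). So there is no such eigenvalue, and \eqref{eq:hop2} gives
\[
\|\Pi P_B\psi\|\le\frac2g\|(H_{I\setminus B}-z)P_B\psi\|\le\frac2g(u_{y_-}+u_{y_+}).
\]
For $|y-x|\le n_0$ it follows that $u_y\le\|\Pi P_B\psi\|+\|Q_B\psi\|\le3g^{-1}(u_{y_-}+u_{y_+})$. By Lemma~\ref{lem:barrier},
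\[
u_x\le6R^{-a}g^{-1}\max\{u_{y_-},u_{y_+}\}\le e^{-1}\max\{u_{y_-},u_{y_+}\}.
\]
Since $u$ vanishes outside $I$, induction on $j$ shows that $u_x\le e^{-j}$ for every $n_0$-center $x$ with $\dist(x,Z_O)>3rj$.

If $T\not\subseteq I$, any $x\in T\setminus I$ will do. Otherwise remove from $T$ the sites within distance $R^{9/10}$ of $Z_O$. They form at most $K$ intervals, of total length at most $3KR^{9/10}$. What remains contains an interval of more than $r$ sites, and hence an $n_0$-center. For this center we may take $j=\lceil R^{3/4}\rceil$.
\end{proof}

\section{Discriminant bounds}\label{sec:disc}

Throughout this section, all operators are restricted to the subspace with at most $N_*$ particles. Under (G2) this does not change the low eigenvalues. If $V\le t^2$ on $S$, then \eqref{eq:hardcore} gives
\begin{equation}\label{eq:norm}
\|H_S\|+E_*+1\le N_*(t^2+2)+E_*+1\le t^3.
\end{equation}

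\subsection{Small sets}

\begin{lemma}\label{lem:base}
Fix $S\subseteq J$ with $|S|\le2Kr_{k_*}$. The probability that (G1) holds and two eigenvalues of $H_S$ are closer than $\exp(-R^{7pK\theta})$ is at most $e^{-t^2/2}$.
\end{lemma}

\begin{proof}
Let $m=|S|$. We may assume $m\ge1$, and we have $m\le t^{3/2}$. By \eqref{eq:param} and \eqref{eq:scales}, the dimension $d$ of our subspace satisfies
\[
d\le\Big(\frac{2eKr_{k_*}}{N_*}\Big)^{N_*}\le R^{2pK\theta/(1-\theta)+o(1)}\le R^{3pK\theta}.
\]
Number the sites of $S$ by $1,\dots,m$ and put $\xi_j=2^{1-j}$. On $S$ write $V=V'+s\xi$, where $s=V_1$ and $V'_1=0$. This change of variables has Jacobian one, and under (G1) we have $|V'_j|\le t^2$.

Let $z_1,\dots,z_d$ be the eigenvalues of $H_S$. For fixed $V'$, the product $\prod_{i\ne j}(z_i-z_j)$ is a polynomial in $s$ of degree $\nu=d(d-1)$. Its leading coefficient is $\prod_{X\ne Y}(\xi(X)-\xi(Y))$, taken over configurations with at most $N_*$ particles, and has modulus at least $2^{-m\nu}$. Exclude the real $s$ within $e^{-t^2}$ of one of its roots. Under (G1), this excludes an event of probability at most
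\[
c_\mu^m(2t^2)^{m-1}\cdot2\nu e^{-t^2}\le e^{-t^2/2}.
\]
For the other $s$, the product has modulus at least $(2^{-m}e^{-t^2})^\nu$. By \eqref{eq:norm} each factor has modulus at most $t^3$. So each has modulus at least
\[
(2^{-m}e^{-t^2}t^{-3})^\nu\ge\exp(-2t^2d^2)\ge\exp(-R^{7pK\theta}).\qedhere
\]
\end{proof}

\subsection{Restoring deleted sites}

Let $0\le k<k_*$. Call a pair $B\subseteq S\subseteq J$ \emph{$k$-admissible} if $B$ consists of $n_k$-centers and $1\le|B|\le2Kr_k$. This property depends only on the set of high sites. For such a pair the constant in \eqref{eq:cut} satisfies
\begin{equation}\label{eq:eps}
2|B|e^{-\kappa n_k}\le4Kr_k^{1-a}\le\varepsilon_k.
\end{equation}
Form the union of the open discs of radius $2\varepsilon_k$ about the eigenvalues of $H_{S\setminus B}$. We call the components of this union \emph{islands}. The boundary of an island has distance at least $2\varepsilon_k$ from the spectrum of $H_{S\setminus B}$.

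\begin{lemma}\label{lem:restore}
Condition on the set of high sites. Fix $k$ and a $k$-admissible pair $(S,B)$, and let $m=|B|$. Outside an event of conditional probability at most $e^{-t^2/2}$, (G1) implies the following.

Let $D$ be an island which contains $d$ eigenvalues of $H_{S\setminus B}$. Suppose that they lie in $[0,E+\gamma/3]$ and have mutual distances at least $e^{-U}$, where $U\ge t$. Then $H_S$ has exactly $d$ eigenvalues in $D$, and their mutual distances are at least
\[
\exp(-t^7m^2d^2U).
\]
\end{lemma}

It is essential that this bound involves only the number of restored sites and the number of eigenvalues in the island, and not the size of $S$.

\begin{proof}
Condition further on the field outside $B$, which we may assume to be at most $t^2$ on $J\setminus B$. This fixes $H_{S\setminus B}$ and the islands. Fix an island $D$ as in the statement, and take the smallest $U$ allowed for it. The variables $V_x$, $x\in B$, are now independent, with densities at most $c_\mu/q$ on $[v,\infty)$.

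Under (G1) we can write
\begin{equation}\label{eq:lines}
V=V'+s1_B,\qquad s=\min_{x\in B}V_x-v\in[0,t^2].
\end{equation}
The restriction of $V'$ to $B$ lies on one of $m$ faces of the cube $[v,t^2]^B$. For each face, the change of variables has Jacobian one. The field $V'$ has the same high sites as $V$. Fix $V'$ and consider
\[
H(s)=H_S(V')+s\cN_B,\qquad s\in\Omega:=\{\re s>-\gamma/4\}\cup\{|s|>M\},\qquad M=mt^4.
\]

All $z\in\overline D$ satisfy $\re z\le E_*$ and $|z|\le E_*+1$. By \eqref{eq:norm}, Lemma~\ref{lem:cut} applies for every $s\in\Omega$, with $A=t^3$ in case (b). Together with \eqref{eq:eps}, it shows that any eigenvalue of $H(s)$ in $\overline D$ lies within $\varepsilon_k$ of the spectrum of the self-adjoint operator $H_{S\setminus B}$. Thus $H(s)$ has no eigenvalue on $\partial D$. Since $\Omega$ is connected, the number of eigenvalues in $D$, with algebraic multiplicity, is constant on $\Omega$.

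As $s\to\infty$, the polynomial $s^{-\operatorname{rank}Q_B}\det(H(s)-z)$ converges locally uniformly in $z$ to a non-zero multiple of $\det(H_{S\setminus B}-z)$. By Hurwitz's theorem, $H(s)$ has exactly $d$ eigenvalues $z_1(s),\dots,z_d(s)$ in $D$, and they converge to those of $H_{S\setminus B}$. Define
\[
f(s)=\prod_{i\ne j}\frac{z_i(s)-z_j(s)}{2E_*+2}.
\]
The power sums of the $z_i(s)$ are traces of contour integrals over $\partial D$ involving the resolvent. Hence $f$ is holomorphic on $\Omega$. Each factor has modulus at most one, so $f$ is also holomorphic at infinity, and
\[
|f(\infty)|\ge\big(e^{-U}/(2E_*+2)\big)^{d^2}\ge e^{-2d^2U}.
\]

Apply Lemma~\ref{lem:cartan} with $b=t^2$, $Y=2d^2U$ and $T=t^7m^2d^2U$. The set of $s\in[0,t^2]$ with $|f(s)|\le e^{-T}$ has Lebesgue measure at most
\[
14t^2\exp(-\gamma mt^3/288)\le14t^2e^{-mt^2}.
\]
For all other $s\in[0,t^2]$, each factor of $f(s)$ has modulus at least $e^{-T}$, which gives the assertion for $D$.

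Finally, integrate over $V'$ using \eqref{eq:lines}, and sum over the islands, of which at most $(R+1)^{2K}$ are relevant. The exceptional event has probability at most
\[
(R+1)^{2K}\cdot14m\,(c_\mu t^2/q)^me^{-mt^2}\le e^{-t^2/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:spacing}}\label{sec:spacing}

Theorem~\ref{thm:spacing} is the case $R=L$, $S=J=\Lambda$ of the following statement.

\begin{prop}\label{prop:spacing}
With probability at least $1-R^{-p}$, properties (G1)--(G4) hold and
\begin{equation}\label{eq:spacing}
\spac_{E+\gamma/4}(H_S)\ge\exp(-R^{1/p})\quad\text{for all }S\subseteq J\text{ with }\cl(S)\le3.
\end{equation}
\end{prop}

\begin{proof}
For $1\le k\le k_*$, let $\cS_k$ be the family of subsets of $J$ with at most $2K$ components, each of at most $r_k$ sites. We work on the event where (G1)--(G4) hold, together with the conclusions of
\begin{itemize}
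\item Lemma~\ref{lem:base}, for all $S\in\cS_{k_*}$;
\item Lemma~\ref{lem:restore}, for $1\le k<k_*$ and $S\in\cS_k$, with $B$ the set of all $n_k$-centers in $S$ whenever this is non-empty;
\item Lemma~\ref{lem:restore}, for all $0$-admissible pairs with $\cl(S)\le3$ and $|B|\le2K$.
\end{itemize}
The number of cases is bounded by a fixed power of $R=e^t$. By Lemma~\ref{lem:good}, the event therefore has probability at least $1-R^{-p}$. By (G2) we may restrict all operators to at most $N_*$ particles.

Put $F_0=E+\gamma/4$ and $F_{k+1}=F_k+1/r_k$. By \eqref{eq:scales}, $F_{k_*}\le E+\gamma/3$. For $1\le k\le k_*$ let
\[
U_k=\max\Big\{t^2,\ \max_{S\in\cS_k}\log\frac1{\spac_{F_k}(H_S)}\Big\}.
\]
Define $U_0$ in the same way, with the sets $S\subseteq J$ that have $\cl(S)\le3$. Lemma~\ref{lem:base} gives
\begin{equation}\label{eq:Ubase}
U_{k_*}\le R^{7pK\theta}.
\end{equation}
We bound $U_k$ by downward induction. Since $\varepsilon_k\ge e^{-t^2}$, at step $k$ we need only consider two eigenvalues $z,z'\le F_k$ of $H_S$ with $|z-z'|<\varepsilon_k$.

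\smallskip
\emph{Step 1: the scales $1\le k<k_*$.} Let $S\in\cS_k$, and let $B$ be the set of its $n_k$-centers. By (G3), each component of $S\setminus B$ has at most $r_{k+1}$ sites. Two product eigenvectors of $H_{S\setminus B}$ with low eigenvalues have, between them, non-vacuum factors on at most $2K$ components. They are thus eigenvectors of a common $H_{S'}$ with $S'\in\cS_{k+1}$. Consequently
\[
\spac_{F_{k+1}}(H_{S\setminus B})\ge e^{-U_{k+1}}.
\]
If $B=\emptyset$ this already bounds $|z-z'|$.

Otherwise, by Lemma~\ref{lem:cut}(a) and \eqref{eq:eps}, $H_{S\setminus B}$ has an eigenvalue $\zeta$ with $|z-\zeta|\le\varepsilon_k$. Both $z$ and $z'$ lie in the island $D$ of $\zeta$. Consecutive eigenvalues of $H_{S\setminus B}$ in $D$ differ by less than $4\varepsilon_k$. By \eqref{eq:count} there are at most $d_k=(2Kr_k+1)^{2K}$ low eigenvalues, and $(1+4d_k)\varepsilon_k\le1/r_k$. Hence all eigenvalues of $H_{S\setminus B}$ in $D$ are at most $F_{k+1}$, and there are at most $d_k$ of them. Lemma~\ref{lem:restore} applies with $U=U_{k+1}$ and $m\le2Kr_k$. Since $4K+2\le5K$, we obtain
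\begin{equation}\label{eq:Ustep}
U_k\le t^8r_k^{5K}U_{k+1}.
\end{equation}

\smallskip
\emph{Step 2: the scale $k=0$.} Here a factor $r_0^{5K}$ would be useless. We avoid it by deleting only the centers next to occupied blocks.

Let $\cl(S)\le3$, and use the notation of Section~\ref{sec:blocks}. By Lemma~\ref{lem:sectors}(ii) there are $O$ and $\zeta\in\Sigma_O$ with $|z-\zeta|\le\varepsilon_0$. Then $|O|\le K$ and $Z_O\in\cS_1$. Let $B$ be the set of sites of $S\setminus Z_O$ adjacent to $Z_O$. Then $B\subseteq B_0$ and $|B|\le2K$.

The blocks of $O$ are components of $S\setminus B$. So $\cK_O$ reduces $H_{S\setminus B}$, and on $\cK_O$ this operator agrees with $H_{Z_O}$. On the orthogonal complement of $\cK_O$ it has no eigenvalue within $g/2$ of $\zeta$. Indeed, by Lemma~\ref{lem:sectors}(ii), such an eigenvalue would lie within $\varepsilon_0$ of some $\Sigma_{O'}$ with $O'\ne O$, contradicting part (i).

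It follows that the eigenvalues of $H_{S\setminus B}$ within $g/2$ of $\zeta$ are, with multiplicity, among the eigenvalues of $H_{Z_O}$ in $[0,F_1]$. They are separated by at least $e^{-U_1}$, and their number is at most $d_0=(Kr_1+1)^{2K}\le R$. If $B=\emptyset$, this gives $|z-z'|\ge e^{-U_1}$.

Otherwise $(S,B)$ is $0$-admissible. The island of $\zeta$ contains $z$ and $z'$. Since $4(d_0+1)\varepsilon_0<g/2$, it contains no eigenvalues of $H_{S\setminus B}$ other than those just described. Lemma~\ref{lem:restore} applies with $U=U_1$, $m\le2K$ and $d\le d_0$. Thus
\begin{equation}\label{eq:Utop}
U_0\le t^8r_1^{4K}U_1.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} We have $t^{8k_*}=R^{o(1)}$ and $r_1=R^{\theta+o(1)}$. Combining \eqref{eq:Ubase}--\eqref{eq:Utop} with \eqref{eq:scales} gives
\[
\frac{\log U_0}{\log R}\le7pK\theta+\frac{5K\theta}{1-\theta}+4K\theta+o(1)\le(7p+10)K\theta\le10pK\theta=\frac1p.
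\]
This is \eqref{eq:spacing}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:fact}}\label{sec:proofmain}

Take $p=4$ and fix $1\le\ell<L$. From now on $R$ runs over the powers of two which are at least $R_0$, a large power of two independent of $\ell$ and $L$. Let
\[
J_R=\Lambda\cap(\ell-R/2,\ell+R/2].
\]
Call $R$ \emph{good} if the event of Proposition~\ref{prop:spacing} occurs for $J=J_R$. Let $R_*$ be the smallest scale such that all $R\ge R_*$ are good. Then
\begin{equation}\label{eq:Rstar}
\PP(R_*>R)\le\sum_{j\ge0}(2^jR)^{-4}\le2R^{-4}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $R$ be good and let $I\subseteq J_R$ be an interval. Let $\varphi$ be a normalized eigenvector of $H_I$ with eigenvalue $z\le E+\gamma/8$. Then $I$ splits into consecutive, possibly empty, intervals $I_-\subseteq[1,\ell]$, $I_0\subseteq J_{R/2}$ and $I_+\subseteq[\ell+1,L]$, which carry unit vectors $\varphi_-,\varphi_0,\varphi_+$ with
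\[
\|\varphi-\varphi_-\otimes\varphi_0\otimes\varphi_+\|\le e^{-\sqrt R}.
\]
Moreover, $\varphi_0$ is an eigenvector of $H_{I_0}$ with eigenvalue at most $z+\exp(-R^{1/4})$.
\end{lemma}

\begin{proof}
Let $\eta=\exp(-R^{3/4})$ and $\sigma=\frac13\exp(-R^{1/4})$. Proposition~\ref{prop:empty} gives sites $x_-\in(\ell-R/4,\ell]$ and $x_+\in(\ell,\ell+R/4]$ with $u_{x_\pm}(\varphi)\le\eta$. Put $B=\{x_-,x_+\}\cap I$. By \eqref{eq:hop2},
\[
\|\varphi-P_B\varphi\|\le2\eta,\qquad\|(H_{I\setminus B}-z)P_B\varphi\|\le2\eta.
\]
Let $\Pi$ be the spectral projection of $H_{I\setminus B}$ for $[z-\sigma,z+\sigma]$. Then
\[
\|\varphi-\Pi P_B\varphi\|\le2\eta+2\eta/\sigma\le\tfrac12e^{-\sqrt R}.
\]
In particular $\Pi\ne0$. Since $\cl(I\setminus B)\le3$, \eqref{eq:spacing} shows that $\Pi$ has rank one. Normalizing $\Pi P_B\varphi$, we find an eigenvector of $H_{I\setminus B}$ within $e^{-\sqrt R}$ of $\varphi$. Its eigenvalue is simple and at most $z+\sigma$, so it is a product of eigenvectors of the components of $I\setminus B$.

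Take $I_-=I\cap(-\infty,x_-]$, $I_0=I\cap(x_-,x_+)$ and $I_+=I\cap[x_+,\infty)$, and include the up-spins on $B$ in the outer factors. All factors have non-negative energy, so the middle one has energy at most $z+\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fact}]
By \eqref{eq:Rstar} we may assume $R\ge R_*$. Let $\psi$ be as in \eqref{eq:main}, and choose a scale $R'\ge2R$ with $J_{R'}=\Lambda$. Apply Lemma~\ref{lem:split} to $\psi$ at scale $R'$, then to the resulting middle factor at scale $R'/2$, and so on down to scale $2R$. If $R_0$ is large, the energy of the middle factor increases by less than $\gamma/8$ in total, so every step is allowed.

Collect the left factors into $\psi_-$ and the right factors into $\psi_+$. The last middle factor $\psi_0$ is an eigenvector of $H_{\Lambda_0}$ with low eigenvalue, for an interval $\Lambda_0\subseteq J_R$. The total error is at most
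\[
\sum_{j\ge1}\exp\big(-\sqrt{2^jR}\big)\le e^{-\sqrt R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be as in \eqref{eq:main}, and let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of its reduced state $\rho_1$. For $R\ge R_*$, consider the product vector just constructed. Neither outer factor crosses the cut at $\ell$, so its Schmidt rank is that of $\psi_0$. By (G2) at scale $R$, the vector $\psi_0$ has at most $N_*=o(\log R)$ particles. Its Schmidt rank is therefore at most
\[
(R+1)^{N_*}\le D_R:=\lfloor\exp(\log^2R)\rfloor.
\]
The truncated Schmidt decomposition is the best approximation of given Schmidt rank. Hence \eqref{eq:fact} implies
\[
\sum_{i>D_R}\lambda_i\le e^{-2\sqrt R}\qquad\text{for all }R\ge R_*.
\]
Let $0<\alpha<1$. Splitting the indices at the points $D_R$, we get
\[
\Tr\rho_1^\alpha\le D_{R_*}+\sum_{R\ge R_*}D_{2R}\,e^{-2\alpha\sqrt R}\le C_\alpha D_{R_*},
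\]
where $C_\alpha<\infty$ depends only on $\alpha$. The scale $R_*$ does not depend on $\psi$, and $\cE\le\cE_\alpha$. Thus
\[
\sup_\psi\cE(\psi)\le\sup_\psi\cE_\alpha(\psi)\le\frac{\log^2R_*+\log C_\alpha}{1-\alpha}.
\]
By \eqref{eq:Rstar}, all moments of the right-hand side are bounded uniformly in $\ell$ and $L$.
\end{proof}

\appendix

\section{Auxiliary Results}\label{app}

\subsection{Monotone functions of independent variables}

The following lemma is due to Stollmann \cite{Sto}. We include its short proof.

\begin{lemma}\label{lem:stollmann}
Let $F:\R^m\to\R$ be continuous and non-decreasing in each variable. Suppose that $F(x+s\mathbf 1)\ge F(x)+s$ for $s\ge0$, where $\mathbf 1=(1,\dots,1)$. If $V_1,\dots,V_m$ are independent with densities at most $c_\mu$, then for all $y\in\R$ and $\eta>0$,
\[
\PP\big(y<F(V)\le y+\eta\big)\le mc_\mu\eta.
\]
\end{lemma}

\begin{proof}
Let $A=\{F\le y\}$. Then $\{F\le y+\eta\}\subseteq A+\eta\mathbf 1$. Pass from $A$ to $A+\eta\mathbf 1$ by shifting one coordinate at a time. At each step, every section of the set in that coordinate is a lower half-line, empty, or all of $\R$. So each shift adds probability at most $c_\mu\eta$.
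\end{proof}

\subsection{A Cartan-type bound}

This is a form of the classical two-constants estimate. We need its dependence on $M$ to be polynomial.

\begin{lemma}\label{lem:cartan}
Let $M\ge b\ge1$ and $Y,T>0$. Let $f$ be holomorphic on
\[
\{\re s>-\gamma/4\}\cup\{|s|>M\}\cup\{\infty\},
\]
with $|f|\le1$ and $|f(\infty)|\ge e^{-Y}$. Then the set $A=\{s\in[0,b]:|f(s)|\le e^{-T}\}$ has Lebesgue measure
\[
|A|\le14b\exp\Big(-\frac{\gamma T}{144MY}\Big).
\]
\end{lemma}

\begin{proof}
Assume $|A|>0$, and put $\sigma=\gamma/4$. By subharmonicity, the mean of $\log|f|$ over the circle $|s|=2M$ is at least $-Y$. Since $\log|f|\le0$, there is a point $s_0$ on this circle with $|\arg s_0|\le\pi/4$ and $\log|f(s_0)|\ge-4Y$.

Consider the Green potential of $A$ in the half-plane $\re s>-\sigma$,
\[
h(s)=\frac1{|A|}\int_A\log\left|\frac{s+x+2\sigma}{s-x}\right|dx.
\]
It is continuous on the closed half-plane, harmonic off the compact set $A$, and vanishes on the boundary line and at infinity. For $s\in A$,
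\[
h(s)\le\log(2b+2\sigma)+\frac1{|A|}\int_{-|A|/2}^{|A|/2}\log\frac1{|x|}\,dx\le\log\frac{14b}{|A|}=:h_*.
\]
The maximum principle, applied to $\log|f|+Th/h_*$ on the half-plane with $A$ removed, gives $\log|f(s_0)|\le-Th(s_0)/h_*$.

For $x\in[0,b]$ we have $|s_0-x|\le3M$, and $\re s_0\ge M$. Hence
\[
\log\left|\frac{s_0+x+2\sigma}{s_0-x}\right|=\frac12\log\Big(1+\frac{4(\re s_0+\sigma)(x+\sigma)}{|s_0-x|^2}\Big)\ge\frac12\log\Big(1+\frac{4\sigma}{9M}\Big)\ge\frac\sigma{9M}.
\]
It follows that $4Y\ge T\sigma/(9Mh_*)$, that is, $h_*\ge\gamma T/(144MY)$. This is the claim.
\end{proof}

\end{document}
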